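\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\title{Global rigidity of solvable actions\\ with a parabolic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\GL{{\rm GL}}
\def\id{{\rm id}}
\def\sm{\setminus}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{Mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}
\maketitle

\begin{abstract}
Asaoka showed that small smooth perturbations of the conformal action of
$\ZZ[1/k]^n\rtimes\ZZ$ on $S^n$ are conformal. We prove a global version, which
assumes that $\ZZ^n$ acts properly discontinuously off one point. Such a $C^2$
action is conformal if and only if the generator of $\ZZ$ has derivative $k^{-1}I$
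at that point. For a $C^\infty$ action, one eigenvalue of modulus less than
$k^{-1/3}$ is enough. The regularity $C^2$ and the constant $k^{-1/3}$ are optimal.
We also classify all real-analytic actions of this kind.
\end{abstract}

\section{Introduction}
Solvable groups supply some of the few rigid smooth actions that come neither from
higher rank hyperbolicity nor from Property (T). The basic example is the projective
action of $BS(1,k)=\langle a,b\mid aba^{-1}=b^k\rangle$ on the circle. Burslem and
Wilkinson \cite{BW} proved that it is locally rigid. They also obtained a global
result: the faithful real-analytic actions of $BS(1,k)$ on the circle are classified
by ramified lifts of this action.

In higher dimension, the corresponding group is
\[
 \Gamma_{n,k}=\langle a,b_1,\dots,b_n \mid ab_ia^{-1}=b_i^k,\ b_ib_j=b_jb_i\rangle .
\]
{\it We assume $n,k\geq2$ throughout.} A basis $B=(v_1,\dots,v_n)\in\GL_n(\RR)$
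determines the {\it standard action} $\rho_B$ on $S^n=\RR^n\cup\{\infty\}$, given by
the conformal maps $\rho_B^a(x)=kx$ and $\rho_B^{b_i}(x)=x+v_i$.

\begin{thm}[Asaoka \cite{As}]\label{thm:As}
Every $C^\infty$ action of $\Gamma_{n,k}$ on $S^n$ which is sufficiently
$C^\infty$-close to $\rho_B$ is $C^\infty$ conjugate to a standard action.
\end{thm}

Asaoka \cite{As2} later proved an analog on the torus. Okada \cite{Ok1,Ok2} extended
Theorem \ref{thm:As} to the boundaries of the other rank one symmetric spaces; the
theorem of \cite{Ok2} covers $C^\infty$ actions which are $C^2$-close to the model.
All of these results are perturbative.

The purpose of this paper is to remove the closeness assumption. For $v\in\ZZ^n$, we
write $b^v$ for the corresponding element of $\langle b_1,\dots,b_n\rangle\cong\ZZ^n$.
Let $M$ be a closed connected $n$-manifold. We call an action $\rho$ of $\Gamma_{n,k}$
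on $M$ {\it parabolic} if this subgroup fixes a point $p$ and acts properly
discontinuously on $M\sm\{p\}$. The {\it parabolic point} $p$ is then the only fixed
point of $\rho^{b_1}$ and of $\rho^{b_1^k}$, so $\rho^a$ fixes it too. Every action
which is topologically conjugate to a standard action is parabolic.

\begin{Mthm}
Let $r\in\{2,3,\dots,\infty,\omega\}$, and let $\rho$ be a parabolic $C^r$ action of
$\Gamma_{n,k}$ on a closed connected $n$-manifold, with parabolic point $p$. The
following are equivalent.
\begin{enumerate}
\item[(1)] $\rho$ is $C^r$ conjugate to a standard action.
\item[(2)] $D_p\rho^a=k^{-1}I$.
\end{enumerate}
If $r=\infty$ or $\omega$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(3)] $D_p\rho^a$ has at least one eigenvalue of modulus less than $k^{-1/3}$.
\item[(4)] For at least one $i$, the $3$-jet of $\rho^{b_i}$ at $p$ is not that of
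the identity.
\end{enumerate}
\end{Mthm}

Actions near $\rho_B$ are parabolic (Proposition \ref{prop:open}) and satisfy (3), so
the Main Theorem contains Theorem \ref{thm:As}. The statement is sharp. Condition (2)
does not imply (1) for $C^{1,1}$ actions. Even for real-analytic actions, ``less
than'' in (3) cannot be replaced by ``at most'', and the $3$-jet in (4) cannot be
replaced by the $4$-jet. The examples are in Section \ref{sec:classify}.

One might hope that every smooth action topologically conjugate to $\rho_B$ is
smoothly conjugate to a standard action. This is false, and the next theorem describes
how it fails. Let $m$ be a positive odd integer. An {\it inversion of order $m$} is a
diffeomorphism $\Phi$ of $\RR^n\sm\{0\}$ such that
\begin{itemize}
\item $\Phi(tu)=t^{-m}\Phi(u)$ for all real $t\neq0$,
\item the entries of the matrix $(D_u\Phi)^{-1}$ are polynomials in $u$.
\end{itemize}
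Such a map is rational, by Euler's identity. Let $S_\Phi$ be $\RR^n\cup\{\infty\}$
with the real-analytic structure in which $u=\Phi^{-1}(x)$ is a chart centered at
$\infty$. In this chart, $x\mapsto kx$ becomes $u\mapsto k^{-1/m}u$, and constant
vector fields become homogeneous polynomial fields of degree $m+1$. Hence
$x\mapsto kx$ and the translations $x\mapsto x+e_i$ generate a real-analytic parabolic
action $\alpha_\Phi$ on $S_\Phi$. We call it an {\it algebraic action of order $m$}.
These actions play the role of the ramified lifts in \cite{BW}.

\begin{thm}\label{thm:classify}
Let $\rho$ be a parabolic $C^r$ action with parabolic point $p$, where $r=\infty$ or
$\omega$. Then $\rho$ is conjugate to $\rho_I$ by a homeomorphism which is a
$C^\infty$ diffeomorphism off $p$. Moreover, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $D_p\rho^a=k^{-1/m}I$ for a positive odd integer $m$, and $\rho$ is $C^r$
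conjugate to an algebraic action of order $m$.
\item[(b)] All eigenvalues of $D_p\rho^a$ have modulus one, and every $\rho^{b_i}$ is
infinitely tangent to the identity at $p$.
\end{enumerate}
If $r=\omega$, then {\rm (a)} holds.
\end{thm}

The inversion $\Phi$ in (a) is unique up to a linear change of $u$ (Proposition
\ref{prop:unique}). There are algebraic actions of every odd order, and some of them
live on exotic spheres.

The proof has four steps. We first construct a semi-conjugacy to $\rho_I$ by the method
of Franks \cite{Fr}. Next, we show that the $\ZZ^n$-action embeds in a smooth
$\RR^n$-action, without assuming that $p$ is hyperbolic. Then we prove that all
eigenvalues of $D_p\rho^a$ have the same modulus. Finally, we show that an inversion
of order one gives a homogeneous solution of the equation $\det\Hess H={\rm const}$,
which must be quadratic by a theorem of Deicke \cite{De}. This last step replaces the
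cohomology computations of \cite{As,Ok2}.

Several ingredients are borrowed. Linearizing $\rho^a$ and passing to quadratic vector
fields is the starting point of \cite{As}. The approximation
$g^k-\id\approx k(g-\id)$ is used for similar groups in \cite{Mc,BMNR}, and vector
fields are extracted from renormalized maps in \cite{Na}. Our proof of Deicke's theorem
is Brickell's \cite{Br}. Functions whose Hessian is quadratic in their gradient also
occur in the work of Casalis \cite{Ca} on exponential families. Producing new actions
by changing the smooth structure along a closed orbit is a known device; see \cite{Kl}.

Condition (3) does not imply (1) when $r=2$ or $3$ (Example \ref{ex:finite}). We do not
know whether it does for finite $r\geq4$.

\section{Proof of Main Theorem}
Until the end of Subsection \ref{sec:eigen}, $\rho$ is a parabolic $C^r$ action on $M$
with $r\geq2$. We put $\Omega=M\sm\{p\}$, $F=\rho^a$ and $A=D_pF$.

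\subsection{A semi-conjugacy to the standard action}
\begin{lemma}\label{lem:h}
There is a proper continuous map $h:\Omega\to\RR^n$ such that $h\circ F=kh$ and
$h\circ\rho^{b^v}=h+v$ for all $v\in\ZZ^n$.
\end{lemma}
\begin{proof}
Let $K$ be the complement of a small open coordinate ball around $p$. By proper
discontinuity, some $\rho^{b^v}$ maps $K$ into this ball. So $K$ embeds in $\RR^n$ as
a compact domain bounded by a bicollared sphere. By the generalized Schoenflies theorem
\cite{Bro}, $K$ is a topological ball. Hence $\Omega$ is contractible. The action of
$\ZZ^n$ on $\Omega$ is free, since its stabilizers are finite. Thus $\Omega/\ZZ^n$ is
a connected $n$-manifold with the homology of the $n$-torus, and so it is compact.

Take a compactly supported continuous function $\chi$ on $\Omega$ with
$\sum_v\chi\circ\rho^{b^{-v}}=1$, and put $h_0=\sum_v(\chi\circ\rho^{b^{-v}})\,v$. Then
$h_0\circ\rho^{b^v}=h_0+v$. The map $h_0\circ F-kh_0$ is $\ZZ^n$-invariant, hence
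bounded. Therefore $k^{-j}h_0\circ F^j$ converges uniformly, and its limit $h$
satisfies both equations. It is proper because it is $\ZZ^n$-equivariant and
$\Omega/\ZZ^n$ is compact.
\end{proof}

The sets $U_R=\{p\}\cup\{\|h\|>R\}$, $R>0$, form a basis of neighborhoods of $p$, and
\begin{equation}\label{eq:attract}
 F(U_R)=U_{kR}\subset U_R .
\end{equation}
So $p$ is an asymptotically stable fixed point of $F$. In particular, the eigenvalues
of $A$ have modulus at most one.

\begin{lemma}\label{lem:smooth}
Let $N\geq1$ and $1\leq s\leq r$ be integers, and put
$G_{i,j}=F^{-j}\circ\rho^{b_i^N}\circ F^j$. Suppose that, in a chart at $p$ and for
each $i$, the maps $N^{-1}k^j(G_{i,j}-\id)$ converge as $j\to\infty$ to a $C^s$ vector
field $X_i$, uniformly on an open neighborhood $S$ of $p$. Then $h$ is a $C^s$
diffeomorphism, and $Dh(X_i)=e_i$ on $S\sm\{p\}$.
\end{lemma}
\begin{proof}
Let $\varphi_i^t$ be the local flow of $X_i$. By the convergence of Euler's polygon
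method, the $\lfloor tk^j/N\rfloor$-th iterate of $G_{i,j}$ converges locally to
$\varphi_i^t$ for small $t\geq0$. Since $h\circ G_{i,j}=h+Nk^{-j}e_i$, we get
$h\circ\varphi_i^t=h+te_i$ near any $y\in S\sm\{p\}$, for small $t$ of either sign. By
the Lie--Trotter formula, $h$ sends the local flow of $\sum c_iX_i$ to translation by
$tc$, for every $c\in\RR^n$. Hence $X_1(y),\dots,X_n(y)$ are linearly independent.

It follows that $\Psi(t)=\varphi_1^{t_1}\circ\dots\circ\varphi_n^{t_n}(y)$ is a local
$C^s$ diffeomorphism at $t=0$, with $h(\Psi(t))=h(y)+t$. So $h$ is a local $C^s$
diffeomorphism on $S\sm\{p\}$. The same holds on $\Omega$, because every $\ZZ^n$-orbit
meets $S$. A proper local diffeomorphism from a connected manifold to $\RR^n$ is a
diffeomorphism.
\end{proof}

When $h$ is a diffeomorphism, we define $X_i$ on all of $\Omega$ by $Dh(X_i)=e_i$.
These fields are pointwise independent, $\rho^{b_i}$ is the time-one map of $X_i$, and
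\begin{equation}\label{eq:inv}
 F_*X_i=kX_i .
\end{equation}

\begin{lemma}\label{lem:algebraic}
Suppose that $h$ is a $C^1$ diffeomorphism. Suppose also that, in a $C^r$ chart $u$
centered at $p$, the map $F$ is a linear contraction and each $X_i$ is a homogeneous
polynomial field of degree $m+1\geq2$. Then $m$ is odd, and $\rho$ is $C^r$ conjugate
to an algebraic action of order $m$.
\end{lemma}
\begin{proof}
The formula $u=A^{-j}\circ u\circ F^j$ extends the chart to a $C^r$ diffeomorphism from
the basin $M\sm\{h^{-1}(0)\}$ onto $\RR^n$. By (\ref{eq:inv}), $X_i$ is given by the
same polynomial on all of $\RR^n\sm\{0\}$. So $\Phi=h\circ u^{-1}$ is a diffeomorphism
of $\RR^n\sm\{0\}$ with $(D\Phi)^{-1}=(X_1,\dots,X_n)$.

The matrix $D\Phi$ is rational and homogeneous of degree $-m-1$. By Euler's identity,
$\Phi(u)+m^{-1}D_u\Phi(u)$ has zero derivative. Both terms tend to zero as
$u\to\infty$, so $\Phi(u)=-m^{-1}D_u\Phi(u)$. Hence $\Phi(tu)=t^{-m}\Phi(u)$ for all
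real $t\neq0$. Since $\Phi$ is injective, $m$ is odd.

Thus $\Phi$ is an inversion, and $h$ extends to an equivariant homeomorphism
$M\to S_\Phi$. In the charts at $p$ and $\infty$, this extension is the identity. By
equivariance, it is a local $C^r$ diffeomorphism everywhere.
\end{proof}

\subsection{The case $D_p\rho^a=k^{-1}I$}
We use the following special case of the linearization theorems of Poincar\'e and
Sternberg.

\begin{thm}[see \cite{St}]\label{thm:St}
Let $r\in\{2,3,\dots,\infty,\omega\}$. Suppose that all eigenvalues of a $C^r$
diffeomorphism at a fixed point have the same modulus $\kappa<1$. Then the
diffeomorphism is linear in some $C^r$ chart centered at that point.
\end{thm}

The next proposition is proved in Subsection \ref{sec:one}.

\begin{prop}\label{prop:one}
Every algebraic action of order one is real-analytically conjugate to a standard
action.
\end{prop}

\begin{proof}[Proof that (2) implies (1)]
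By Theorem \ref{thm:St}, $F(u)=k^{-1}u$ in some $C^r$ chart. Since $A$ is scalar, the
group relation gives $D_p\rho^{b_i}=(D_p\rho^{b_i})^k$. Put $N=k-1$ and
$G_i=\rho^{b_i^N}$, so that $D_pG_i=I$. By Taylor's formula,
\[
 k^j\bigl(G_{i,j}(u)-u\bigr)=k^{2j}\bigl(G_i(k^{-j}u)-k^{-j}u\bigr)
 \longrightarrow\tfrac12D_0^2G_i(u,u)
\]
uniformly near the origin. Now apply Lemma \ref{lem:smooth}, Lemma
\ref{lem:algebraic} with $m=1$, and Proposition \ref{prop:one}.
\end{proof}

\subsection{From $\ZZ^n$ to $\RR^n$}
In this subsection and the next, $\rho$ is of class $C^\infty$ and nothing is assumed
about $A$. Since $F$ may contract very slowly, we estimate on balls whose radii shrink
at a small exponential rate. After these balls are rescaled to unit size, $F$ becomes
a uniform contraction.

\begin{lemma}\label{lem:flow}
Let $G$ be a $C^\infty$ diffeomorphism of $M$ fixing $p$, such that
$F\circ G=G^k\circ F$ and $D_pG$ is unipotent. Put $G_j=F^{-j}\circ G\circ F^j$ and fix
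a chart centered at $p$. For every integer $s\geq1$, the maps $k^j(G_j-\id)$ converge
in the $C^s$ norm on some neighborhood of $p$.
\end{lemma}
\begin{proof}
The conclusion is unaffected by linear changes of the chart. Choose $1<\tau<2$ with
$\tau^{3s+8}<k$, and put $\mu=\tau^3$ and $\theta=\tau^4/k<1$. Write
$\RR^n=\bigoplus_\lambda V_\lambda$, where $V_\lambda$ is the $A$-invariant subspace
for the eigenvalues of modulus $k^{-\lambda}$. We may assume that this sum is
orthogonal and that $\|A\|<\tau$. Fix an integer $\ell>s$ with
\begin{equation}\label{eq:ell}
 \mu\,\|A^{-1}\|\,\tau^{-2\ell}\leq k^{-1}.
\end{equation}

The nilpotent matrix $Y=\log D_pG$ satisfies $AYA^{-1}=kY$, so it maps $V_\lambda$ into
$V_{\lambda-1}$. Multiplying the coordinates on each $V_\lambda$ by $t^\lambda$ leaves
$A$ unchanged and divides $Y$ by $t$. Do this with $t$ large, and then magnify the
chart. For any given $\epsilon>0$, we can thus arrange that
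\[
 \|F^{\pm1}-A^{\pm1}\|_{C^{\ell+1}(B_3)}\leq\epsilon,\qquad
 \|G-\id\|_{C^\ell(B_3)}\leq\epsilon,
\]
where $B_R$ is the closed ball of radius $R$. Below, $\epsilon$ is small, and $C$
denotes constants independent of $\epsilon$, $j$ and $z$.

By (\ref{eq:attract}), there is an open neighborhood $S\subset B_1$ of $0$ with
$F(S)\subset S$. For $z\in S$ and $j\geq0$, put $T_{j,z}(y)=z+\mu^{-j}y$ and
\[
 g_{j,z}=T_{j,z}^{-1}\circ G_j\circ T_{j,z},\qquad
 f_{j,z}=T_{j,F(z)}^{-1}\circ F\circ T_{j+1,z}.
\]
The relations $G_{j+1}=F^{-1}\circ G_j\circ F$ and $G_{j+1}^k=G_j$ become
\begin{equation}\label{eq:two}
 g_{j+1,z}=f_{j,z}^{-1}\circ g_{j,F(z)}\circ f_{j,z},\qquad
 g_{j+1,z}^k(y)=\mu\, g_{j,z}(y/\mu).
\end{equation}
The maps $f_{j,z}^{\pm1}$ are $C\epsilon$-close to $(A/\mu)^{\pm1}$ in
$C^{\ell+1}(B_2)$. Since $\|A/\mu\|<\tau^{-2}$, we have $f_{j,z}(B_\tau)\subset B_1$.
Put
\[
 \Delta_j'=\sup_{z\in S}\,\sup_{B_1}\|g_{j,z}-\id\|,\quad
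 \Delta_j''=\sup_{z\in S}\,\sup_{B_1}\|D^\ell g_{j,z}\|,\quad
 \Delta_j=\Delta_j'+\Delta_j''.
\]
By interpolation on the unit ball, $\|g_{j,z}-\id\|_{C^\ell(B_1)}\leq C\Delta_j$.

We show by induction that every $g_{j,z}$ is defined on $B_1$ and that
$\Delta_j\leq2\epsilon\theta^j$. This holds for $j=0$. Assume it for $j$, and write
$f=f_{j,z}$, $\psi=g_{j,F(z)}-\id$ and $g=g_{j+1,z}$. By the first relation in
(\ref{eq:two}), $g$ is defined on $B_\tau$, and there
\[
 g-\id=\Bigl(\int_0^1 D(f^{-1})\circ(f+t\,\psi\circ f)\,dt\Bigr)\cdot(\psi\circ f).
\]
The matrix factor is $C\epsilon$-close to $\mu A^{-1}$ in $C^\ell(B_\tau)$. The chain
rule and (\ref{eq:ell}) therefore give
\begin{equation}\label{eq:top}
 \|g-\id\|_{C^\ell(B_\tau)}\leq C\Delta_j,\qquad
 \Delta_{j+1}''\leq k^{-1}\Delta_j''+C\epsilon\Delta_j .
\end{equation}
In particular, the first $k$ iterates of $B_1$ under $g$ stay in $B_\tau$. With
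$\eta=g-\id$, we have $g^k-\id-k\eta=\sum_{i=1}^{k-1}(\eta\circ g^i-\eta)$. Hence
\begin{equation}\label{eq:quad}
 \|g^k-\id-k(g-\id)\|_{C^{\ell-1}(B_1)}\leq C\Delta_j^2 .
\end{equation}
Together with the second relation in (\ref{eq:two}), this gives
$k\Delta_{j+1}'\leq\mu\Delta_j'+C\Delta_j^2$. Combining it with (\ref{eq:top}), we get
$\Delta_{j+1}\leq(\mu/k+C\epsilon)\Delta_j\leq\theta\Delta_j$. This completes the
induction.

Finally, evaluate the derivatives in (\ref{eq:quad}) at $y=0$ and undo the rescaling.
We obtain
\[
 \|k^j(G_j-\id)-k^{j+1}(G_{j+1}-\id)\|_{C^s(S)}
 \leq Ck^j\mu^{sj}\theta^{2j}=C(\tau^{3s+8}/k)^j,
\]
and the right side is summable.
\end{proof}

\begin{prop}\label{prop:flow}
The map $h$ is a $C^\infty$ diffeomorphism. The fields $X_1,\dots,X_n$ extend to
commuting $C^\infty$ vector fields on $M$ which vanish at $p$.
\end{prop}
\begin{proof}
The matrix $D_p\rho^{b_i}$ is conjugate to its $k$-th power, so its eigenvalues are
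roots of unity. Choose $N$ such that all $D_p\rho^{b_i^N}$ are unipotent. For every
$s$, Lemmas \ref{lem:flow} and \ref{lem:smooth} show that $h$ is a $C^s$
diffeomorphism, and that $X_i$ extended by zero is $C^s$ near $p$.
\end{proof}

\subsection{Eigenvalues at the parabolic point}\label{sec:eigen}
For commuting vector fields $X_1,\dots,X_n$ in a chart, put $J=\det(X_1,\dots,X_n)$ and
$\sigma_i=\Div X_i$. Evaluating the Lie derivative of the volume form on
$(X_1,\dots,X_n)$ gives
\begin{equation}\label{eq:div}
 X_iJ=\sigma_iJ .
\end{equation}
For our fields, $J$ vanishes only at $p$, and (\ref{eq:inv}) implies
\begin{equation}\label{eq:J}
 J\circ F=k^{-n}(\det DF)\,J .
\end{equation}
Let $k^{-\lambda_1},\dots,k^{-\lambda_n}$ be the moduli of the eigenvalues of $A$. All
$\lambda_\nu$ are non-negative. Put $\Lambda=\max_\nu\lambda_\nu$.

\begin{lemma}\label{lem:weights}
If $\Lambda=0$, then every $X_i$ has zero Taylor series at $p$. If $\Lambda>0$, then
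$\Lambda=1/m$ for a positive integer $m$, and each $\lambda_\nu$ is $0$ or $\Lambda$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the ring of infinite jets of functions at $p$, with maximal ideal
$\fm$. Under the automorphism $F^*$, each $\mathcal R/\fm^d$ splits into invariant
subspaces according to the moduli of the eigenvalues. We say that a jet has
{\it weight} $w$ if, for all $d$, its class lies in the subspace of modulus $k^{-w}$.
Weights add under multiplication. By (\ref{eq:inv}), the derivation $X_i$ satisfies
$F^*\circ X_i=k^{-1}X_i\circ F^*$, so it raises weights by one.

The splittings are compatible as $d$ varies. Hence a basis of $\fm/\fm^2$ adapted to
the splitting lifts to jets $u_1,\dots,u_n$ of weights $\lambda_1,\dots,\lambda_n$. By
Borel's lemma, these are the jets of smooth coordinates. A jet has weight $w$ exactly
when all of its monomials in $u$ do. We denote Taylor series by a hat. Then
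\[
 \widehat{X_iu_\nu},\quad\hat\sigma_i,\quad\hat J\qquad\text{have weights}\qquad
 1+\lambda_\nu,\quad 1,\quad w:=n+\textstyle\sum_\nu\lambda_\nu ,
\]
respectively. If $\Lambda=0$, there is no monomial of weight one, and the first
assertion follows.

Suppose $\Lambda>0$. Let $V$ be the subspace on which all coordinates of weight less
than $\Lambda$ vanish. We claim that $\hat J|_V\neq0$. The strong stable manifold
theorem gives a point $y\neq p$ with $\limsup\|F^j(y)\|^{1/j}\leq k^{-\Lambda}$. By
(\ref{eq:J}), $|J(F^j(y))|^{1/j}\to k^{-w}$. So an estimate $J=O(\|u\|^d)$ forces
$d\leq w/\Lambda$, and $\hat J$ has a monomial of degree at most $w/\Lambda$. This
monomial has weight $w$, so it contains only variables of weight $\Lambda$. The claim
follows.

Put $E=\sum\lambda_\nu u_\nu\,\partial/\partial u_\nu$. By Cramer's rule,
$JE=\sum J_iX_i$ with smooth functions $J_i$. Apply both sides to $J$, use
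(\ref{eq:div}), and divide by $J$. This gives $EJ=\sum J_i\sigma_i$, and so
\[
 w\hat J=\sum_i\hat J_i\hat\sigma_i .
\]
Thus $\hat\sigma_i|_V\neq0$ for some $i$. Monomials on $V$ have weights in
$\Lambda\ZZ$, so $1\in\Lambda\ZZ$. Since the determinant $\hat J|_V$ is not zero, for
each $\nu$ there is an $i$ with $\widehat{X_iu_\nu}|_V\neq0$. Hence
$1+\lambda_\nu\in\Lambda\ZZ$, and $\lambda_\nu$ is $0$ or $\Lambda$.
\end{proof}

To show that the two values do not occur together, we use a special case of Takens'
normal form. The non-resonance conditions of his theorem are automatic in this case.

\begin{thm}[Takens \cite{Ta}]\label{thm:Ta}
Suppose that a $C^\infty$ diffeomorphism has a fixed point with $d$ eigenvalues of
modulus $\kappa<1$ and $n-d$ eigenvalues of modulus one. For every finite $\ell$, there
is a $C^\ell$ chart $(c,z)\in\RR^{n-d}\times\RR^d$ centered at that point in which the
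diffeomorphism has the form $(c,z)\mapsto(g(c),L(c)z)$. Here $L(c)$ is a matrix, and
the eigenvalues of $D_0g$ and $L(0)$ have moduli $1$ and $\kappa$, respectively.
\end{thm}

\begin{lemma}\label{lem:nomix}
If $\Lambda=1/m$, then $\lambda_\nu=1/m$ for all $\nu$.
\end{lemma}
\begin{proof}
Suppose not. Then Theorem \ref{thm:Ta} applies to $F$ with $\kappa=k^{-1/m}$ and
$0<d<n$. Put $q_0=nm+n$ and take $\ell=q_0+10$. By (\ref{eq:attract}), there are
arbitrarily small open neighborhoods $W$ of $0\in\RR^{n-d}$ such that $g(W)\subset W$
and $g^j\to0$ on $W$. The normal form defines $F$ on $W\times\RR^d$, where it commutes
with $\delta_t(c,z)=(c,tz)$.

Taylor's formula in $z$ gives
\begin{equation}\label{eq:expand}
 \delta_t^*X_i=\sum_{q=-1}^{q_0}t^qX_i^{(q)}+O(t^{q_0+1})\qquad(t\to0^+)
\end{equation}
in the $C^1$ norm on compact subsets of $W\times\RR^d$. The fields $X_i^{(q)}$ are of
class $C^2$, are polynomial in $z$, and satisfy $\delta_t^*X_i^{(q)}=t^qX_i^{(q)}$.
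Since $F$ commutes with $\delta_t$, (\ref{eq:inv}) gives $X_i^{(q)}=kF^*X_i^{(q)}$.

First, we show that $X_i^{(q)}=0$ for $q>m$. Write $F=\delta_\kappa\circ F_0$. Then
\[
 X_i^{(q)}=k^{j(1-q/m)}(F_0^j)^*X_i^{(q)}\qquad(j\geq0).
\]
The matrix $DF_0$ is block triangular, and its off-diagonal block is linear in $z$.
Along a forward orbit, its diagonal blocks converge to $D_0g$ and $\kappa^{-1}L(0)$,
whose eigenvalues have modulus one. So products of consecutive diagonal blocks, and
their inverses, grow subexponentially. The same is then true of $F_0^j$ and of
$(DF_0^j)^{-1}$ at any given point. Hence $(F_0^j)^*X_i^{(q)}$ grows subexponentially at
each point. Letting $j\to\infty$ proves the assertion.

Second, put $Z_i=X_i^{(m)}$. The coefficient of $t^{2m}$ in
$[\delta_t^*X_i,\delta_t^*X_{i'}]=0$ shows that these fields commute. We show that they
are independent at $(0,z)$ for $z\neq0$. By (\ref{eq:J}),
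$|J(0,L(0)z)|=\kappa^{nm+d}|J(0,z)|$ for small $z$. Since $J$ does not vanish off $p$,
it follows that $|J(0,z)|=\|z\|^{nm+d+o(1)}$ as $z\to0$. For fixed $z\neq0$, this gives
\[
 |\det(\delta_t^*X_1,\dots,\delta_t^*X_n)(0,z)|=t^{-d}|J(0,tz)|=t^{nm+o(1)} .
\]
By (\ref{eq:expand}), this determinant is a Laurent polynomial in $t$ of degree at most
$nm$, up to an error $O(t^{nm+1})$. So its coefficient of $t^{nm}$ is not zero, and
that coefficient is $\det(Z_1,\dots,Z_n)(0,z)$. By homogeneity, after shrinking $W$ the
fields $Z_i$ are independent on $W^*=W\times(\RR^d\sm\{0\})$.

Finally, write the field $E'=\sum z_\nu\,\partial/\partial z_\nu$ on $W^*$ as
$\sum\phi_iZ_i$. This defines a $C^2$ map $\phi:W^*\to\RR^n\sm\{0\}$. From
$[E',Z_i]=mZ_i$ we get $D\phi(Z_i)=-me_i$, so $\phi$ is an open map. Since $F$ and
$\delta_t$ preserve $E'$, we have $\phi\circ F=k\phi$ and
$\phi\circ\delta_t=t^{-m}\phi$. Hence the value of $\phi/\|\phi\|$ at $(c,z)$ is also
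taken on $\{g^j(c)\}\times S^{d-1}$ for every $j$. By compactness, it is taken on
$\{0\}\times S^{d-1}$. So a $C^2$ map from $S^{d-1}$ to $S^{n-1}$ covers a non-empty
open set. This contradicts $d<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classify}]
The first assertion follows from Proposition \ref{prop:flow}. If $\Lambda=0$, then (b)
holds by Lemma \ref{lem:weights}. This is impossible for $r=\omega$, since $p$ is an
isolated fixed point of $\rho^{b_1}$.

If $\Lambda>0$, then all eigenvalues of $A$ have modulus $k^{-1/m}$, by Lemmas
\ref{lem:weights} and \ref{lem:nomix}. By Theorem \ref{thm:St}, $F$ is linear in some
$C^r$ chart. In this chart, (\ref{eq:inv}) says that $X_i$ is fixed by the operator
$X\mapsto kA^{-1}(X\circ A)$. On homogeneous polynomial fields of degree $q$, the
eigenvalues of this operator have modulus $k^{1-(q-1)/m}$. So the Taylor series of
$X_i$ is a homogeneous polynomial of degree $m+1$. The remainder $Y_i$ is flat and
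satisfies $Y_i(u)=k^jA^{-j}Y_i(A^ju)$ for all $j\geq0$, so it is zero. Lemma
\ref{lem:algebraic} now gives the conjugacy in (a), and hence $A=k^{-1/m}I$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Standard actions satisfy (2), (3) and (4), and we have shown that (2) implies (1). Let
$r=\infty$ or $\omega$. Both (3) and (4) fail in case (b) of Theorem
\ref{thm:classify}. They also fail in case (a) with $m\geq3$, where $A=k^{-1/m}I$ and
$\rho^{b_i}(u)=u+O(\|u\|^{m+1})$. So each of them implies (a) with $m=1$, and hence (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}\label{sec:one}
Let $\Phi$ be an inversion of order one. The columns $X_1,\dots,X_n$ of $(D\Phi)^{-1}$
are commuting quadratic vector fields. So $J$ is homogeneous of degree $2n$ in $u$, and
each $\sigma_i$ is linear. Define a matrix $L$ and a positive function $H$ on
$\RR^n\sm\{0\}$ by
\[
 Lu=-\frac1n\bigl(\sigma_1(u),\dots,\sigma_n(u)\bigr),\qquad
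 H(x)=|J(\Phi^{-1}(x))|^{-1/n}.
\]
The function $H$ is smooth and homogeneous of degree two. Since
$X_i=\partial/\partial x_i$ in the coordinate $x=\Phi(u)$, (\ref{eq:div}) reads
\begin{equation}\label{eq:grad}
 \nabla\log H(x)=L\,\Phi^{-1}(x).
\end{equation}
The inner product of the left side with $x$ is $2$. Hence $Lu\neq0$ for $u\neq0$, and
$L$ is invertible. Differentiating (\ref{eq:grad}), we obtain
\[
 \det\Hess(\log H)=\det L\cdot(J\circ\Phi^{-1})=\pm\det L\cdot H^{-n}.
\]
The sign is constant because $\RR^n\sm\{0\}$ is connected.

Put $\mathsf g=\Hess H$. Euler's identity gives $\mathsf gx=\nabla H$ and
$\langle x,\nabla H\rangle=2H$. Therefore
\[
 \Hess(\log H)=H^{-1}\mathsf g\,\bigl(I-H^{-1}x(\nabla H)^T\bigr),
\]
and the last factor has determinant $-1$. It follows that $\det\mathsf g$ is a non-zero
constant. If $c>0$ is the minimum of $H$ on the unit sphere, then $H-c\|x\|^2$ is
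non-negative and vanishes at some point. There, $\mathsf g$ is positive definite. By
connectedness, $\mathsf g$ is positive definite everywhere.

The rest is Brickell's argument \cite{Br}. Differentiating $\log\det\mathsf g$ twice in
a constant direction $\xi$ gives
\[
 \tr\bigl(\mathsf g^{-1}\Hess(\partial_\xi^2H)\bigr)
 =\tr\bigl((\mathsf g^{-1}\partial_\xi\mathsf g)^2\bigr)\geq0 .
\]
The function $\partial_\xi^2H$ is homogeneous of degree zero, so it attains its maximum
on $\RR^n\sm\{0\}$. By Hopf's strong maximum principle, it is constant. Hence $H$ is a
positive definite quadratic form, say $H(x)=\|Bx\|^2$ with $B\in\GL_n(\RR)$. Now
(\ref{eq:grad}) gives
\[
 \Phi^{-1}(x)=2L^{-1}B^T\,\frac{Bx}{\|Bx\|^2}.
\]
So the map $x\mapsto Bx$ from $S_\Phi$ to $S^n$ is also linear in the charts at
infinity. It is a real-analytic conjugacy from $\alpha_\Phi$ to $\rho_B$. \qed

\subsection{Perturbations of the standard actions}
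We now check that the Main Theorem applies to the actions in Theorem \ref{thm:As}.

\begin{prop}\label{prop:open}
Every action $\rho$ sufficiently $C^1$-close to $\rho_B$ is parabolic. Its parabolic
point is the attracting fixed point of $\rho^a$ near $\infty$.
\end{prop}
\begin{proof}
Use linear coordinates on $\RR^n$ in which $B=I$, and let $|\cdot|$ be the maximum
norm. For $t\in k^{-j}\ZZ^n$, put $b^t=a^{-j}b^{k^jt}a^j$. We abbreviate
$\rho^\gamma(x)$ to $\gamma x$. Put $\epsilon=1/(10k)$. We may assume that
$|\gamma x-\rho_B^\gamma(x)|\leq\epsilon$ whenever $|x|\leq3$ and $\gamma$ is one of
$b^w$, $b^wa$, $a^{-1}b^w$, with $w\in\ZZ^n$ and $|w|\leq2k$. We claim that
\begin{equation}\label{eq:near}
 |b^tx-x-t|\leq3\epsilon\qquad\text{for }|x|\leq1,\ |t|\leq1,\ t\in k^{-j}\ZZ^n .
\end{equation}
This holds for $j=0$. For $j\geq1$, choose $w,w'\in\ZZ^n$ within $1/2$ of $kx$ and $kt$,
respectively. Then
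\[
 b^t=(a^{-1}b^{w+w'})\,b^{kt-w'}\,(b^{-w}a).
\]
The induction hypothesis applies to the middle factor at the point $b^{-w}ax$. So the
total error is at most $(\epsilon+3\epsilon)/k+\epsilon\leq3\epsilon$.

Put $Q=\{|x|<\epsilon\}$. North--south dynamics with hyperbolic fixed points persists
under $C^1$-small perturbations. So $a^{-1}Q\subset Q$, and the increasing union
$\Omega=\bigcup_{j\geq0}a^jQ$ is the complement of the attracting fixed point $p$ of
$\rho^a$. It contains $\{|x|\leq2\}$. By (\ref{eq:near}),
$b_i^{\pm1}a^jQ=a^jb^{\pm e_i/k^j}Q\subset\Omega$. Hence each $b_i$ fixes $p$.

By (\ref{eq:near}) again, $b^tQ\cap Q=\emptyset$ for $1/k<|t|\leq1$. Since
$b^{k^jt}Q\cap Q\subset a^j(b^tQ\cap Q)$ for $j\geq0$, the same holds for all
$|t|>1/k$. Therefore $b^va^jQ\cap a^jQ=\emptyset$ for $v\in\ZZ^n$ with $|v|\geq k^j$.
Every compact subset of $\Omega$ lies in some $a^jQ$, so $\ZZ^n$ acts properly
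discontinuously on $\Omega$.
\end{proof}

\section{Classification of the algebraic actions}\label{sec:classify}
Together with Theorem \ref{thm:classify}, the next proposition identifies the conjugacy
classes of real-analytic parabolic actions with the inversions modulo $\GL_n(\RR)$.

\begin{prop}\label{prop:unique}
If $\alpha_\Phi$ and $\alpha_{\Phi'}$ are $C^1$ conjugate, then $\Phi=\Phi'\circ L$ for
some $L\in\GL_n(\RR)$. Conversely, this relation implies that they are
real-analytically conjugate.
\end{prop}
\begin{proof}
A conjugacy fixes $\infty$, the origin, and every point of the dense orbit of the
origin. So it is the identity of the set $\RR^n\cup\{\infty\}$. In the charts at
infinity, the identity is $L=\Phi'^{-1}\circ\Phi$. If $m$ and $m'$ are the orders, then
$L(tu)=t^{m/m'}L(u)$ for $t>0$. Such a map has an invertible derivative at the origin
if and only if $m=m'$ and it is linear.
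\end{proof}

To construct examples, let $P$ be a smooth diffeomorphism of $\RR^n\sm\{0\}$ which is
positively homogeneous of degree $e>0$. Let $f$ be a smooth positive function on
$\RR^n\sm\{0\}$ which is positively homogeneous of degree $e+m$, with $m>0$. Then
$\Phi=P/f$ is a diffeomorphism of $\RR^n\sm\{0\}$. Using $D_u\Phi(u)=-m\Phi(u)$, one
checks that
\begin{equation}\label{eq:formula}
 (D_u\Phi)^{-1}v=f(u)\,Y-\frac1m\,df_u(Y)\,u,\qquad\text{where }Y=(D_uP)^{-1}v .
\end{equation}

\begin{prop}\label{prop:sphere}
A closed $n$-manifold is diffeomorphic to one carrying a real-analytic parabolic action
if and only if it is diffeomorphic to $D^n\cup_\varphi D^n$, for some diffeomorphism
$\varphi$ of $S^{n-1}$ with $\varphi(-u)=-\varphi(u)$.
\end{prop}
\begin{proof}
An inversion $\Phi$ induces an odd diffeomorphism $\varphi=\Phi/\|\Phi\|$ of $S^{n-1}$.
The manifold $S_\Phi$ is the union of the disc $\{\|u\|\leq1\}$ and the star-shaped
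domain bounded by $\Phi(S^{n-1})$. So it is diffeomorphic to $D^n\cup_\varphi D^n$.
With Theorem \ref{thm:classify}, this proves necessity.

Conversely, approximate an odd diffeomorphism $\varphi$ in the $C^1$ norm by an odd
polynomial map $P$. Multiplying its terms by powers of $\|u\|^2$, we make $P$
homogeneous of odd degree $e$. On the sphere, $P/\|P\|$ is a diffeomorphism isotopic to
$\varphi$. So $P$ is a diffeomorphism of $\RR^n\sm\{0\}$. Put
$f=(\det DP)^2\|u\|^{e+1}$, so that $m=2n(e-1)+1$ is odd. Since $\det DP$ divides both
$f$ and $df$, the right side of (\ref{eq:formula}) is polynomial. Hence $P/f$ is an
inversion, and $S_{P/f}$ is diffeomorphic to $D^n\cup_\varphi D^n$.
\end{proof}

For instance, the group of homotopy $10$-spheres has an element $\Sigma$ of order three
\cite{KM}. It is obtained by gluing two discs along a diffeomorphism $\varphi_0$ of
$S^9$ supported in a small disc \cite{Sm}. The product of $\varphi_0$ with its
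conjugate by the antipodal map is odd. It represents $2\Sigma\neq0$, because the
antipodal map of $S^9$ is isotopic to the identity. So an exotic $10$-sphere carries a
real-analytic action which is topologically conjugate to $\rho_I$.

We finish with the examples which show that the theorems are sharp. In each of them the
chart at infinity preserves rays, so the manifold is diffeomorphic to $S^n$.

\begin{exm}
Let $m$ be odd, and let $f$ be a positive definite form of degree $m+1$. By
(\ref{eq:formula}), $\Phi(u)=u/f(u)$ is an inversion of order $m$. By Proposition
\ref{prop:unique}, two forms give $C^1$ conjugate actions only if they are
proportional. For $f=\|u\|^4$, the generator $a$ has derivative $k^{-1/3}I$ at infinity,
and each $b_i$ has a non-trivial $4$-jet there. This real-analytic action is not $C^1$
conjugate to a standard one. So the bounds in (3) and (4) are optimal.
\end{exm}

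\begin{exm}\label{ex:finite}
Take $\Phi(u)=u/f(u)$, where $f$ is smooth and positive off the origin and homogeneous
of degree two, but is not a quadratic form. The fields (\ref{eq:formula}) are of class
$C^{1,1}$. So we get a parabolic $C^{1,1}$ action which satisfies (2). If it were $C^1$
conjugate to $\rho_B$, the proof of Proposition \ref{prop:unique} would give
$u/f(u)=B^{-1}Lu/\|Lu\|^2$ with $L$ linear. Then $B^{-1}L$ would be scalar and $f$ would
be quadratic. So $C^2$ cannot be weakened to $C^{1,1}$ in the Main Theorem.

Similarly, $f=\|u\|^{m+1}$ with a real number $2<m<3$ gives a parabolic $C^3$ action with
$D_p\rho^a=k^{-1/m}I$. It satisfies (3) but not (2).
\end{exm}

\begin{exm}
Define a chart at infinity by $x=e^{1/\|u\|^2}u/\|u\|$. In this chart, $x\mapsto kx$
becomes $u\mapsto(1+\|u\|^2\log k)^{-1/2}u$, and constant vector fields become smooth
fields which are flat at $u=0$. So case (b) of Theorem \ref{thm:classify} does occur for
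$C^\infty$ actions.
\end{exm}

\end{document}
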